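\documentclass[11pt]{article}
\usepackage{times,color,cite}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\bu}{\boldsymbol{u}}
\newcommand{\bb}{\boldsymbol{b}}
\newcommand{\bff}{\boldsymbol{f}}
\newcommand{\bg}{\boldsymbol{g}}
\newcommand{\T}{\mathbb{T}^3}
\newcommand{\R}{\mathbb{R}^3}
\newcommand{\I}{\int_{\mathbb{T}^3}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\D}{\mathcal{D}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
\textbf{\large\color{blue}A Lagrangian phase transition in the fractional\\ three-dimensional Navier-Stokes equations}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}\noindent
When the dissipation in the Navier-Stokes equations is weakened to $\nu A^{s}\bu$, with $A=-\Delta$ and $s<1$, the energy controls only $s$ derivatives of the velocity. This is too few for the DiPerna-Lions theory, so it is not evident that a weak solution moves fluid particles in a well-defined way. We show that, for Leray-Hopf solutions on the torus with forces in $L^1_tL^2_x$, the critical exponent for this question is $s=\frac12$. More precisely: i) for $s\geq\frac12$, endpoint included, every such solution has a unique volume-preserving Lagrangian flow, which carries every bounded passive scalar; ii) for every $s<\frac12$ there is a solution, driven by a H\"older continuous force, which has no such flow; iii) for every $0<s<1$, unforced solutions have $4s-1$ derivatives in $L^1_{t,x}$ at positive times. The last estimate also extends the derivative bounds of Kwon and O\.za\'nski from $s>\frac34$ to $s\geq\frac12$, from weak to strong Lebesgue spaces, and from suitable solutions to all solutions in the energy class.
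\end{abstract}

\noindent\textbf{Mathematics Subject Classification:} 35Q35 (primary), 35B45, 35B65, 35Q49, 35R11, 76D03 (secondary)

\section{\large\color{blue}The fractional Navier-Stokes equations and their particle paths}

The subject of this paper is the motion of particles in a fluid governed by
\begin{equation}\label{nse}
(\partial_t+\bu\cdot\nabla)\bu+\nu A^s\bu=-\nabla P+\bff\,,\qquad \dv\bu=0\,,\qquad \bu(\cdot,0)=\bu_0\,,
\end{equation}
on $\T=(\mathbb{R}/2\pi\mathbb{Z})^3$. Here $\nu>0$, and $A^s$ multiplies the Fourier coefficient $\widehat\bu_k$ by $|k|^{2s}$. A particle released at $x$ should follow a solution of
\begin{equation}\label{ode}
\dot X(t,x)=\bu(X(t,x),t)\,,\qquad X(0,x)=x\,,
\end{equation}
and a dye carried by the particles should satisfy
\begin{equation}\label{tr}
\partial_t\theta+\dv(\bu\theta)=0\,,\qquad\theta(\cdot,0)=\theta_0\,.
\end{equation}
For $s=1$ these equations are well understood, even for weak solutions. Foias, Guillop\'e and Temam \cite{FGT85} constructed volume-preserving trajectories. The theory of DiPerna and Lions \cite{DL}, later extended by Ambrosio \cite{Amb}, makes the flow unique because $\nabla\bu$ is integrable. Finer uniqueness results are due to Robinson and Sadowski \cite{RS} and to Galeati \cite{Gal}.

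For $s<1$ the energy gives only $\bu\in L^2_tH^s_x$, and a general divergence-free field of this regularity need not have a flow (see Depauw \cite{Dep} for the mechanism). Any additional regularity has to come from the equations. We know of three ways of obtaining an integrable gradient:
\begin{enumerate}\itemsep -1mm
\item The hierarchy of time averages of Boutros and Gibbon \cite{BG}, valid for $s>\frac56$, gives $\nabla\bu\in L^1_tL^2_x$ when $s\geq\frac78$. For recent work on space-time derivative estimates see also \cite{WWWZ}.
\item Kwon and O\.za\'nski \cite{KO} asked whether the derivatives of solutions obey any a priori estimate. They answered this for suitable weak solutions on $\R$ with $\frac34<s<1$. Their proof uses the local energy inequality, whose cubic term is not controlled below $s=\frac34$.
\item Treating the whole nonlinearity as a source in the linear equation gives almost $3s-1$ derivatives in $L^1$, which suffices when $s>\frac23$.
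\end{enumerate}
In \cite{BG} the theory of \eqref{nse} is arranged around the critical values $s=\frac13,\frac34,\frac56,\frac54$. Particle paths are not considered there. We shall show that they bring in a further critical value, $s=\frac12$.

Our argument resembles the one behind the hierarchy in \cite{BG}, which goes back to \cite{FGT81}. One looks for a quantity whose production by the nonlinear term is at most a constant times the rate of energy dissipation. Integration in time then turns the viscous damping of that quantity into a new bound. In \cite{BG} the quantity is built from a negative power of a Sobolev norm, and this requires $s>\frac56$. We use instead a weighted sum of the $L^1$-norms of dyadic blocks. These norms are unaffected by transport, and the remaining part of the nonlinearity is quadratic in velocity increments. No lower bound on $s$ is then needed. A precedent at $s=1$ is Constantin's $L^1$-bound on the vorticity \cite{Con}, and the removal of transport by the mollified velocity is in the spirit of Vasseur \cite{Vas}.

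\subsection{\small\color{blue}Notation and invariance properties}

Lebesgue measure on $\T$ is normalised to have mass one, $\|\cdot\|_p$ is the norm of $L^p(\T)$, and $\PP$ is the Leray projector. Fix a smooth radial $\chi$ with $0\le\chi\le1$, equal to one for $|\xi|\le1$ and to zero for $|\xi|\geq2$. Let $S_j$ be the multiplier $\chi(2^{-j}k)$, so that $S_{-1}$ takes the mean. For $j\geq0$ put
\[
\Delta_j=S_j-S_{j-1}\,,\qquad \bu_j=\Delta_j\bu\,,\qquad
\|\bu\|_{\dot B^\sigma_{1,1}}=\sum_{j\geq0}2^{\sigma j}\|\bu_j\|_1\,.
\]
For a kernel $K$ on $\R$ we write $K_j(y)=2^{3j}K(2^jy)$. Convolutions are taken over $\R$. The standard facts that we need are collected in Appendix \ref{appA}. Unless stated otherwise, constants depend only on $s$ and on the fixed cut-offs. We also write
\begin{equation}\label{DM}
\D=\int_0^T\|A^{s/2}\bu\|_2^2\,dt\,,\qquad M=\|\bu_0\|_2+\int_0^T\|\bff\|_2\,dt\,,\qquad E=\nu^{-1}(M+\D)\,.
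\end{equation}
On $\R$ the equations are invariant under $\bu\mapsto\lambda^{2s-1}\bu(\lambda x,\lambda^{2s}t)$. This multiplies $\D$ by $\lambda^{4s-5}$ and the norm of $L^1_t\dot B^\sigma_{1,1}$ by $\lambda^{\sigma-4}$. The two factors agree when $\sigma=4s-1$, which is a full derivative when $s=\frac12$.

\subsection{\small\color{blue}Leray-Hopf solutions and Lagrangian flows}

Throughout, $\bu_0\in L^2$ is divergence-free and $\bff\in L^1(0,T;L^2)$.

\medskip\noindent\textbf{Definition\,:} An \emph{energy-class solution} is a divergence-free $\bu\in L^\infty(0,T;L^2)\cap L^2(0,T;H^s)$ such that
\[
\int_0^T\!\!\I\big[\bu\cdot\partial_t\phi-\nu\bu\cdot A^s\phi+\bu\otimes\bu:\nabla\phi+\bff\cdot\phi\big]\,dxdt=-\I\bu_0\cdot\phi(x,0)\,dx
\]
for all divergence-free $\phi\in C_c^\infty(\T\times[0,T))$. It is a \emph{Leray-Hopf solution} if it also satisfies the energy inequality, in which case $\nu\D\le\frac12M^2$.

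\medskip\noindent
After a change on a null set of times, the Fourier coefficients of an energy-class solution are absolutely continuous on $[0,T]$ and satisfy the projected equations. None of our positive results uses an energy inequality.

\medskip\noindent\textbf{Definition\,:} A \emph{Lagrangian flow} of $\bu$ is a Borel map $X:[0,T]\times\T\to\T$ such that $X(\cdot,x)$ is an absolutely continuous solution of \eqref{ode} for almost every $x$, and $X(t,\cdot)$ preserves Lebesgue measure for every $t$.

\medskip\noindent
By the second condition, this does not depend on the Borel representative of $\bu$. Bounded weak solutions of \eqref{tr} are always taken weakly-$*$ continuous in time. The classical flow of the smooth field $S_J\bu$ is denoted by $X^J$.

\subsection{\small\color{blue}Summary of results}

The table lists the properties of solutions in the various ranges of $s$. To our knowledge the second, third and fourth lines are new. The first adapts a known type of example and shows that the third is sharp.
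\begin{center}\footnotesize
\begin{tabular}{|c|l|}\hline
$s$ & \textbf{\color{blue}Functional and Lagrangian properties}\\\hline\hline
$0<s<\frac12$ & A forced Leray-Hopf solution can fail to have a Lagrangian flow.\\\hline
$\frac13<s<1$ & Unforced solutions have $4s-1>s$ derivatives in $L^1$.\\\hline
$\frac12\le s<1$ & A unique Lagrangian flow exists. Without force, $\nabla\bu\in L^{3-1/s}$ and Newton's law holds.\\\hline
$\frac34\le s<1$ & Without force, $\nabla^2\bu\in L^{(6s-2)/(2s+1)}$.\\\hline
$s\geq1$ & A unique Lagrangian flow exists \cite{DL}.\\\hline
\end{tabular}
\end{center}

\medskip\noindent
\textbf{1) \color{blue}The case $0<s<\frac12$\,:} Here the Lagrangian description can break down (see \S\ref{sec1}).

\begin{theorem}\label{thm1}
Let $0<s<\frac12$. There is a Leray-Hopf solution with $\bu_0=0$ and with $\bff\in C([0,T];C^\alpha)$ for all $\alpha<1-2s$, which is smooth for $t>0$ and satisfies the energy equality, but has no Lagrangian flow. Moreover, for some bounded $\theta_0$, equation \eqref{tr} has two distinct bounded weak solutions.
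\end{theorem}

\noindent
\textbf{2) \color{blue}The case $s>\frac13$\,:} The following estimate holds for all $0<s<1$. It gives more derivatives than the energy exactly when $s>\frac13$ (see \S\ref{sec2}).

\begin{theorem}\label{thm2}
Let $0<s<1$ and let $\bu$ be an energy-class solution. There are numbers $d_j\geq0$ with $\sum_jd_j\le C\D$ such that, for all $j\geq0$ and $0\le t_0<T$,
\begin{multline}\label{block}
\sup_{[t_0,T]}\|\bu_j\|_1+\nu2^{2sj}\int_{t_0}^T\|\bu_j\|_1\,dt\\
\le C\Big(e^{-c\nu2^{2sj}t_0}\|\Delta_j\bu_0\|_1+\int_0^T\|\Delta_j\PP\bff\|_1\,dt+2^{(1-2s)j}d_j\Big).
\end{multline}
In particular, if $\bff=0$ and $t_0>0$, then
\begin{equation}\label{besov}
\sup_{[t_0,T]}\|\bu\|_{\dot B^{2s-1}_{1,1}}+\nu\int_{t_0}^T\|\bu\|_{\dot B^{4s-1}_{1,1}}\,dt\le C\D+C(s,\nu t_0)\|\bu_0\|_2\,.
\end{equation}
One may take $t_0=0$ if the last term is replaced by $C\|\bu_0\|_{\dot B^{2s-1}_{1,1}}$.
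\end{theorem}

\begin{corollary}\label{cor1}
Let $\bff=0$ and $t_0>0$. If $n=1$ and $\frac12\le s<1$, or if $n=2$ and $\frac34\le s<1$, then every energy-class solution satisfies
\[
\int_{t_0}^T\!\!\I|\nabla^n\bu|^p\,dxdt\le C(s,\nu,t_0)\big(\D+\|\bu_0\|_2\big)\,,\qquad p=\frac{2(3s-1)}{n+2s-1}\,.
\]
On $\R$, under the same conditions, $\nabla^n\bu\in L^p_{\rm loc}(\R\times(0,T])$.
\end{corollary}

\noindent
These are the exponents of \cite{KO}, where the weak spaces $L^{p,\infty}_{\rm loc}$ were reached for suitable solutions with $s>\frac34$.

\medskip\noindent
\textbf{3) \color{blue}The case $s\geq\frac12$\,:} Our main result is proved in \S\ref{sec3}.

\begin{theorem}\label{thm3}
Let $\frac12\le s<1$ and let $\bu$ be any energy-class solution.
\begin{enumerate}\itemsep -1mm
\item[(a)] $\bu$ has a Lagrangian flow $X$, which is unique up to a null set of initial points.
\item[(b)] For every $\theta_0\in L^\infty$, equation \eqref{tr} has exactly one bounded weak solution. For each $t$ it satisfies $\theta(X(t,x),t)=\theta_0(x)$ almost everywhere.
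\item[(c)] For $J\geq1$,
\[
\I\max_{[0,T]}\,\dist(X,X^J)\,dx\le
\begin{cases}CE\,J^{-1}&\text{if }s>\frac12\,,\\ CE\,J^{-1/2}&\text{if }s=\frac12\,.\end{cases}
\]
\item[(d)] If $s>\frac12$, there is a function $\Lambda\geq0$ with $\|\Lambda\|_1\le CE$ such that, for all $t$ and all distinct $x,y$ outside a null set,
\[
\left|\log\frac{\dist(X(t,x),X(t,y))}{\dist(x,y)}\right|\le\Lambda(x)+\Lambda(y)\,.
\]
\end{enumerate}
\end{theorem}

\noindent
Three comments are needed. First, together with Theorem \ref{thm1} and \cite{DL}, this shows that all Leray-Hopf solutions with forces in $L^1_tL^2_x$ have a Lagrangian flow if and only if $s\geq\frac12$. Second, at $s=\frac12$ our estimates do not make $\nabla\bu$ integrable, or even a measure, for general data and forces. The endpoint therefore does not follow by quoting \cite{DL,Amb}. Third, the force may depend on the solution. Taking $\bff=\theta e_3$ shows that in the non-diffusive Boussinesq system with $s\geq\frac12$, every energy-class solution with bounded temperature merely rearranges that temperature.

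A further consequence is that passive scalars have no dissipation anomaly.

\begin{corollary}\label{cor2}
Let $\bu$ be as in Theorem \ref{thm3}. Let $\theta^\kappa$ be uniformly bounded weak solutions of $\partial_t\theta^\kappa+\dv(\bu\theta^\kappa)=\kappa\Delta\theta^\kappa$ with datum $\theta_0$, such that
\[
\|\theta^\kappa(T)\|_2^2+2\kappa\int_0^T\|\nabla\theta^\kappa\|_2^2\,dt\le\|\theta_0\|_2^2\,.
\]
Then $\kappa\int_0^T\|\nabla\theta^\kappa\|_2^2\,dt\to0$ as $\kappa\to0$.
\end{corollary}

\noindent
In the unforced case the momentum equation itself can be read along particle paths (see \S\ref{sec4}).

\begin{theorem}\label{thm4}
Let $\frac12\le s<1$ and $\bff=0$, and let $\bu$ be an energy-class solution. For every $t_0>0$, both $\nabla P$ and $A^s\bu$ are integrable on $\T\times(t_0,T)$. For almost every $x$, the path $X(\cdot,x)$ belongs to $W^{2,1}(t_0,T)$ and
\[
\ddot X(t,x)=-(\nabla P+\nu A^s\bu)(X(t,x),t)\,.
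\]
\end{theorem}

\section{\large\color{blue}Proof of Theorem \ref{thm1}}\label{sec1}

The example is an unmixing cascade of the kind introduced by Depauw \cite{Dep}. It is built from alternating shears, as in \cite{DEIJ}, and the force is defined by the equation, as in \cite{BDL}. Constants in this section may depend on $T$ and $\nu$.

Let $\sigma$ be the $2\pi$-periodic function equal to $z$ on $(-\pi,\pi)$. Let $\sigma_j$ be its convolution with a fixed even mollifier, rescaled to have support in $(-\epsilon_j,\epsilon_j)$, where $\epsilon_j=(20(j+1))^{-4}$. Then $|\sigma_j^{(n)}|\le C_n\epsilon_j^{-n}$, and $\sigma_j(z)-z\in2\pi\mathbb{Z}$ except on a proportion at most $\epsilon_j$ of each period. Put $(p,q)=(1,2)$ for even $j$ and $(p,q)=(2,1)$ for odd $j$, and define
\[
\zeta_j=\cos(2^jx_p)\,,\qquad v_j=-2^{-j-1}\sigma_j(2^jx_p)\,e_q\,,\qquad w_j=2^{-j}\sigma_j(2^{j+1}x_q)\,e_p\,.
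\]
The time-one flows of $v_j$ and $w_j$ are the measure-preserving shears $V_j={\rm id}+v_j$ and $W_j={\rm id}+w_j$.

\begin{lemma}\label{shear}
For all $j\geq0$ we have $\|\zeta_j\circ W_j\circ V_j-\zeta_{j+1}\|_2\le4\epsilon_j^{1/2}$.
\end{lemma}
\begin{proof}
Let $\zeta=\cos(2^jx_p+2^{j+1}x_q)$. Outside a set of measure $\epsilon_j$ we have $\zeta_j\circ W_j=\zeta$. Outside another such set, $\zeta\circ V_j=\cos(2^{j+1}x_q)=\zeta_{j+1}$. All these functions are bounded by one and $V_j$ preserves measure, so the triangle inequality gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Let $t_j=T/(j+1)$. On $[t_{j+1},t_j]$ set $\bu=h_j(t)v_j+\tilde h_j(t)w_j$. Here $h_j$ and $\tilde h_j$ are rescaled copies of one smooth bump, have integral one, and are supported inside the first and second halves of the interval respectively. At each time $\bu$ is a single shear, so $\bu\cdot\nabla\bu=0$. Hence $\bu$ solves \eqref{nse} for $t>0$ with $P=0$ and $\bff=\partial_t\bu+\nu A^s\bu$. On $[t_{j+1},t_j]$,
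\[
|\partial_t^m\nabla^n\bu|\le C_{m,n}(j+1)^{2+2m+4n}\,2^{(n-1)j}\,.
\]
Since $2s<1$, formula \eqref{levy} gives $\|A^s\bg\|_\infty\le C\|\bg\|_\infty^{1-2s}\|\nabla\bg\|_\infty^{2s}$. Therefore
\[
\|\nabla^n\bff\|_\infty\le C(j+1)^{10}\,2^{(n-1+2s)j}\,,\qquad n=0,1\,.
\]
By interpolation, as $t\to0$ we have $\bu(t)\to0$ in $C^\beta$ for all $\beta<1$, and $\bff(t)\to0$ in $C^\alpha$ for all $\alpha<1-2s$. Thus $\bu$ is an energy-class solution with $\bu_0=0$. The energy equality holds between positive times and extends to $t=0$.

Let $\theta$ be the classical solution of the transport equation on $(0,T]$ with $\theta(T)=\zeta_0$. Then $|\theta|\le1$, $\|\theta(t)\|_2=2^{-1/2}$, and $\theta(t_{j+1})=\theta(t_j)\circ W_j\circ V_j$. Lemma \ref{shear} gives
\[
\|\theta(t_j)-\zeta_j\|_2\le4\sum_{i\geq0}\epsilon_i^{1/2}<\tfrac1{50}\,.
\]
Because $\bu$ is bounded, $\theta(t)$ has a weak-$*$ limit $\theta_0$ as $t\to0$, and $\theta$ is a weak solution of \eqref{tr} with this datum. Since $\zeta_j\rightharpoonup0$, we have $\|\theta_0\|_2\le\frac1{50}$.

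Now transport $\theta_0$ by the field $\bu\mathbf{1}_{t>t_n}$, and take a weak-$*$ limit along a subsequence as $n\to\infty$. This gives a bounded weak solution of \eqref{tr} whose $L^2$-norm never exceeds $\frac1{50}$, so it differs from $\theta$.

Finally, suppose that $X$ is a Lagrangian flow. Then $\vartheta(x)=\theta(X(t,x),t)$ is independent of $t>0$, and $\|\vartheta\|_2=2^{-1/2}$. For continuous $\phi$,
\[
\I\theta(t)\phi\,dx=\I\vartheta(x)\phi(X(t,x))\,dx\longrightarrow\I\vartheta\phi\,dx\qquad\text{as }t\to0\,.
\]
Hence $\vartheta=\theta_0$, which is a contradiction.
\end{proof}

\section{\large\color{blue}Proof of Theorem \ref{thm2}}\label{sec2}

Two lemmas are needed. The first bounds what is left of the nonlinear term once transport has been removed. It uses the increment form of the commutator, as in \cite{CET,DR} and in the local energy balance of \cite{BG}. Define
\begin{equation}\label{dj}
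d_j=2^{2sj}\int_0^T\sum_k\min\big(1,2^{-2j}|k|^2\big)|\widehat\bu_k|^2\,dt\,.
\end{equation}
For $0<s<1$, summing two geometric series gives $\sum_j2^{2sj}\min(1,2^{-2j}|k|^2)\le C|k|^{2s}$. Consequently $\sum_jd_j\le C\D$.

\begin{lemma}\label{comm}
Let $K$ be a scalar or matrix-valued Schwartz function, and put
\[
R_j=K_j*\dv(\bu\otimes\bu)-(S_j\bu\cdot\nabla)(K_j*\bu)\,.
\]
Then $\int_0^T\|R_j\|_1\,dt\le C_K2^{(1-2s)j}d_j$.
\end{lemma}
\begin{proof}
Fix $t$ and write $\delta\bu(x,y)=\bu(x-y)-S_j\bu(x)$. By definition,
\[
R_j(x)=\sum_{l=1}^3\int_{\R}\partial_lK_j(y)\,\delta u_l(x,y)\,\bu(x-y)\,dy\,.
\]
We have $\sum_l\int\partial_lK_j(y)\,\delta u_l(x,y)\,dy=0$, because $\dv\bu=0$ and $\int\partial_lK_j=0$. The vector $S_j\bu(x)$ may therefore be subtracted from the last factor:
\[
R_j(x)=\sum_{l=1}^3\int_{\R}\partial_lK_j(y)\,\delta u_l(x,y)\,\delta\bu(x,y)\,dy\,.
\]
Treating $|k|\le2^j$ and $|k|>2^j$ separately, we find
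\[
|e^{-ik\cdot y}-\chi(2^{-j}k)|\le(2+2^j|y|)\min(1,2^{-j}|k|)\,.
\]
Parseval's identity now yields
\begin{align*}
\|R_j\|_1&\le C\int_{\R}|\nabla K_j(y)|\,\|\delta\bu(\cdot,y)\|_2^2\,dy\\
&\le C\int_{\R}|\nabla K_j(y)|(2+2^j|y|)^2\,dy\;\sum_k\min\big(1,2^{-2j}|k|^2\big)|\widehat\bu_k|^2\,.
\end{align*}
The last integral equals $C_K2^j$. Integration in time completes the proof.
\end{proof}

The second lemma says that $A^s$ damps a dyadic block in $L^1$. An inequality of this type is due to Li \cite{Li}, and the convexity step is that of C\'ordoba and C\'ordoba \cite{CC}. We include a proof in the vector form that we use.

\begin{lemma}\label{damp}
Let $0<s<1$. There is $c>0$ with the following property. If $\beta:\R\to\mathbb{R}$ is smooth and convex with $\beta(0)=0$, and $\bg$ has its spectrum in $2^{j-1}\le|k|\le2^{j+1}$, then
\[
\I\nabla\beta(\bg)\cdot A^s\bg\,dx\geq c\,2^{2sj}\I\beta(\bg)\,dx\,.
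\]
\end{lemma}
\begin{proof}
Choose an even Schwartz function $\varphi\geq0$ with $\int\varphi=1$ and with Fourier transform supported in $|\xi|<\frac12$. A normalised square of a real, even, band-limited Schwartz function will do. Then $\varphi_j*\bg=0$. With $c_s$ as in \eqref{levy}, choose $c>0$ such that $c\varphi(y)\le2c_s|y|^{-3-2s}$. By scaling,
\[
\mu_j(y):=c_s|y|^{-3-2s}-\tfrac12c\,2^{2sj}\varphi_j(y)\geq0\,.
\]
Define $\mathcal{L}_j\bg(x)=\int_{\R}\big(2\bg(x)-\bg(x+y)-\bg(x-y)\big)\mu_j(y)\,dy$. By \eqref{levy},
\[
A^s\bg=\mathcal{L}_j\bg+c\,2^{2sj}(\bg-\varphi_j*\bg)=\mathcal{L}_j\bg+c\,2^{2sj}\bg\,.
\]
Convexity gives $\nabla\beta(z)\cdot(z-z')\geq\beta(z)-\beta(z')$ for all $z,z'$. Hence $\nabla\beta(\bg)\cdot\mathcal{L}_j\bg\geq\mathcal{L}_j(\beta(\bg))$, and the right-hand side has integral zero. Taking $z'=0$ gives $\nabla\beta(\bg)\cdot\bg\geq\beta(\bg)$, which finishes the proof.
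\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Let $K$ be the Schwartz kernel with symbol $(\chi(\xi)-\chi(2\xi))({\rm Id}-\xi\otimes\xi/|\xi|^2)$. Then $K_j*=\Delta_j\PP$ and $K_j*\bu=\bu_j$. With $R_j$ as in Lemma \ref{comm},
\begin{equation}\label{blockeq}
\partial_t\bu_j+S_j\bu\cdot\nabla\bu_j+\nu A^s\bu_j=\Delta_j\PP\bff-R_j\,.
\end{equation}
The block $\bu_j$ is a trigonometric polynomial with absolutely continuous coefficients, so the following computation is legitimate for a weak solution. Let
\[
\beta_\epsilon(z)=(|z|^2+\epsilon^2)^{1/2}-\epsilon\,,
\]
which is convex and satisfies $|\nabla\beta_\epsilon|\le1$. Multiply \eqref{blockeq} by $\nabla\beta_\epsilon(\bu_j)$ and integrate over $\T$. The transport term vanishes because $\dv S_j\bu=0$. By Lemma \ref{damp},
\begin{equation}\label{ladder}
\frac{d}{dt}\I\beta_\epsilon(\bu_j)\,dx+c\nu2^{2sj}\I\beta_\epsilon(\bu_j)\,dx\le\|\Delta_j\PP\bff\|_1+\|R_j\|_1\,.
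\end{equation}
Write $\lambda_j=c\nu2^{2sj}$. Applying Gronwall's inequality and letting $\epsilon\to0$, we obtain
\[
\|\bu_j(t)\|_1\le e^{-\lambda_jt}\|\Delta_j\bu_0\|_1+\int_0^te^{-\lambda_j(t-\tau)}\big(\|\Delta_j\PP\bff\|_1+\|R_j\|_1\big)\,d\tau\,.
\]
Taking the supremum and the integral over $[t_0,T]$ and using Lemma \ref{comm} gives \eqref{block}. For \eqref{besov}, multiply \eqref{block} by $2^{(2s-1)j}$ and sum over $j$. The series $\sum_j2^{(2s-1)j}e^{-\lambda_jt_0}$ converges when $t_0>0$, and $\|\Delta_j\bu_0\|_1\le\|\bu_0\|_2$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor1}]
The hypotheses give $s<n\le4s-1$. If $n=4s-1$ then $p=1$, and the claim follows from \eqref{besov} and Bernstein's inequality. Otherwise define, on $\T\times(t_0,T)$,
\[
U_1=\sup_j2^{(4s-1-n)j}|\nabla^n\bu_j|\,,\qquad U_2=\sup_j2^{(s-n)j}|\nabla^n\bu_j|\,.
\]
Bounding the suprema by sums shows that $\|U_1\|_{L^1}$ is controlled by \eqref{besov} and that $\|U_2\|_{L^2}^2\le C\D$. Split the series below where $2^{(3s-1)j}=U_1/U_2$:
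\[
\sum_j|\nabla^n\bu_j|\le\sum_j\min\big(2^{(n-s)j}U_2,\,2^{(n+1-4s)j}U_1\big)\le CU_1^{\gamma}U_2^{1-\gamma}\,,\qquad\gamma=\frac{n-s}{3s-1}\,.
\]
Since $\gamma p+\frac12(1-\gamma)p=1$, Young's inequality bounds the $p$-th power of the right-hand side by $C(U_1+U_2^2)$. This proves the periodic case. The whole space is treated in Appendix \ref{appB}.
\end{proof}

\section{\large\color{blue}Proof of Theorem \ref{thm3}}\label{sec3}

For a divergence-free field $\bb\in L^\infty(0,T;L^2)$, define
\[
a_j=2^j\int_0^T\|\Delta_j\bb\|_1\,dt\,,\qquad\Gamma_J=\sum_{j\geq0}\min(1,2^{J-j})\,a_j\,.
\]
The number $a_j$ measures the mean strain which the $j$-th octave exerts on a particle. We shall see that a flow exists as soon as $\Gamma_J=o(J)$.

Call a probability measure $\eta$ on $C([0,T];\T)$ \emph{admissible with constant $L$} if it is concentrated on absolutely continuous integral curves $\gamma$ of $\bb$, and the law of $\gamma(t)$ is at most $L\,dx$ for every $t$. In the next two statements $X^J$ is the flow of $S_J\bb$. The first is a dyadic version of the logarithmic estimate of Crippa and De Lellis \cite{CDL}.

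\begin{lemma}\label{log}
If $\eta$ is admissible with constant $L$, then for $J\geq1$
\[
\int\max_{t\in[0,T]}\dist\big(\gamma(t),X^J(t,\gamma(0))\big)\,d\eta(\gamma)\le CL\,\Gamma_J/J\,.
\]
\end{lemma}
\begin{proof}
Let $g_j$ be the function which Lemma \ref{twopoint} associates with $\Delta_j\bb(t)$, and put $G_J=\sum_{j=0}^Jg_j$. Write $Y(t)=X^J(t,\gamma(0))$ and $r(t)=\dist(\gamma(t),Y(t))$. For almost every $t$,
\[
|\dot r|\le|\bb(\gamma)-S_J\bb(Y)|\le|\bb-S_J\bb|(\gamma)+r\big(G_J(\gamma)+G_J(Y)\big)\,.
\]
As $r(0)=0$, it follows that
\[
\max_t\log(1+2^Jr)\le\int_0^T\big[2^J|\bb-S_J\bb|(\gamma)+G_J(\gamma)+G_J(Y)\big]\,dt\,.
\]
The laws of $\gamma(t)$ and $Y(t)$ are both at most $L\,dx$, the latter because $X^J(t,\cdot)$ preserves measure. Hence the $\eta$-integral of the right-hand side is at most
\[
L\sum_{j>J}2^{J-j}a_j+CL\sum_{j\le J}a_j\le CL\,\Gamma_J\,.
\]
Finally, let $\ell\geq1$ be the diameter of $\T$. Concavity gives $\log(1+2^Jr)\geq(r/\ell)\log(1+2^J\ell)\geq(r/\ell)J\log2$, and the lemma follows.
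\end{proof}

\begin{proposition}\label{flow}
If $\Gamma_J/J\to0$, then statements (a) and (b) of Theorem \ref{thm3} hold for $\bb$, and
\[
\I\max_{[0,T]}\dist(X,X^J)\,dx\le C\,\Gamma_J/J\,.
\]
\end{proposition}
\begin{proof}
The constant function $1$ solves \eqref{tr}. The superposition principle (Appendix \ref{appA}) therefore gives an admissible measure $\eta_1$ for which every $\gamma(t)$ has law $dx$. By Lemma \ref{log} and the triangle inequality,
\[
\I\max_t\dist(X^J,X^{J'})\,dx\le C\big(\Gamma_J/J+\Gamma_{J'}/J'\big)\,.
\]
Thus $X^J$ converges in $L^1(\T;C([0,T];\T))$ to a map $X$, at the stated rate. Letting $J\to\infty$ in Lemma \ref{log} shows that, for \emph{every} admissible $\eta$,
\begin{equation}\label{graph}
\gamma=X(\cdot,\gamma(0))\qquad\text{for $\eta$-almost every }\gamma\,.
\end{equation}
With $\eta=\eta_1$, this says that $X$ is a Lagrangian flow. If $X'$ is another one, the law of $X'(\cdot,x)$ under $dx$ is admissible, so $X'=X$ almost everywhere. This proves (a).

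Next fix $t>0$. The reversed field $-\bb(\cdot,t-\tau)$ satisfies the same hypothesis on $[0,t]$. Let $Z$ be its flow at time $t$. The law of the curves $\tau\mapsto X(t-\tau,x)$ is admissible for the reversed field, so \eqref{graph} gives
\begin{equation}\label{inverse}
Z(X(t,x))=x\qquad\text{for almost every }x\,.
\end{equation}

Let $\theta$ be a bounded weak solution of \eqref{tr}. After adding a constant and normalising, it becomes a bounded probability density which solves the same equation. The superposition principle represents this density by an admissible measure. Using \eqref{graph} and removing the constant, we obtain
\begin{equation}\label{push}
\I\theta(t)\phi\,dx=\I\theta_0(x)\phi(X(t,x))\,dx\qquad\text{for all }\phi\in C(\T)\,.
\end{equation}
Hence $\theta$ is unique. Conversely, \eqref{push} defines a bounded weak solution, as is seen by differentiating a test function along the paths. By \eqref{inverse} and the preservation of measure, \eqref{push} means that $\theta(t)=\theta_0\circ Z$. Thus $\theta(X(t,x),t)=\theta_0(x)$ almost everywhere, which proves (b).
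\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
Take $\bb=\bu$ and put $m_j=\|\Delta_j\bu_0\|_2+\int_0^T\|\Delta_j\bff\|_2\,dt$. By Parseval's identity and Minkowski's inequality, $(\sum_jm_j^2)^{1/2}\le CM$. Since $\|\cdot\|_1\le\|\cdot\|_2$, estimate \eqref{block} with $t_0=0$ gives
\begin{equation}\label{strain}
a_j\le C\nu^{-1}\big(2^{(1-2s)j}m_j+2^{(2-4s)j}d_j\big)\,.
\end{equation}
If $s>\frac12$, then $\Gamma_J\le\sum_ja_j\le CE$. If $s=\frac12$, then $(\sum_ja_j^2)^{1/2}\le CE$, and the Cauchy-Schwarz inequality gives $\Gamma_J\le CE\sqrt J$. In both cases Proposition \ref{flow} yields (a), (b) and (c).

For (d), let $s>\frac12$ and $G=\sum_{j\geq0}g_j$, so that $\int_0^T\|G\|_1\,dt\le CE$. Wherever $G$ is finite, the series $S_{-1}\bu+\sum_j\bu_j$ converges absolutely, and we use its sum to represent $\bu$. Between two such points, Lemma \ref{twopoint} gives
\[
|\bu(x,t)-\bu(y,t)|\le\dist(x,y)\big(G(x,t)+G(y,t)\big)\,.
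\]
Put $\Lambda(x)=\int_0^TG(X(t,x),t)\,dt$. Then $\|\Lambda\|_1\le CE$, because $X$ preserves measure. For two paths on which $\Lambda$ is finite, their distance $r$ satisfies $|\dot r|\le r\,[G(X(t,x),t)+G(X(t,y),t)]$ for almost every $t$. Gronwall's inequality gives (d).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor2}]
For each smooth $\phi$, the functions $t\mapsto\int\theta^\kappa\phi\,dx$ are equicontinuous as $\kappa\to0$. Every sequence $\kappa\to0$ therefore has a subsequence along which $\theta^\kappa(t)$ converges weakly for all $t$, and the limit is a bounded weak solution $\theta$ of \eqref{tr}. By Theorem \ref{thm3}(b), $\|\theta(T)\|_2=\|\theta_0\|_2$. Hence $\liminf\|\theta^\kappa(T)\|_2\geq\|\theta_0\|_2$, and the assumed inequality forces the dissipation to vanish.
\end{proof}

\section{\large\color{blue}Proof of Theorem \ref{thm4}}\label{sec4}

The pressure is given by $\nabla P=-({\rm Id}-\PP)\dv(\bu\otimes\bu)$. Apply Lemma \ref{comm} to the kernel for which $K_j*=\Delta_j({\rm Id}-\PP)$. In this case $K_j*\bu=0$, so $R_j=-\Delta_j\nabla P$. For $s\geq\frac12$ we obtain
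\[
\int_0^T\|\nabla P\|_1\,dt\le C\sum_j2^{(1-2s)j}d_j\le C\D\,.
\]
Moreover $\|A^s\bu_j\|_1\le C2^{2sj}\|\bu_j\|_1$ and $2s\le4s-1$, so \eqref{besov} shows that $A^s\bu$ is integrable on $Q=\T\times(t_0,T)$. Thus $\mathcal{A}:=-\nabla P-\nu A^s\bu$ belongs to $L^1(Q)$.

Now apply Lemma \ref{comm} to the kernel of $S_J$. The filtered equation reads
\[
(\partial_t+S_J\bu\cdot\nabla)S_J\bu=S_J\mathcal{A}-R_J\,,\qquad\|R_J\|_{L^1(Q)}\le Cd_J\to0\,.
\]
Consequently $\ddot X^J=(S_J\mathcal{A}-R_J)(X^J,t)$, where $S_J\mathcal{A}-R_J\to\mathcal{A}$ in $L^1(Q)$. The maps $X^J$ and $X$ preserve measure, and $X^J\to X$ by Theorem \ref{thm3}(c). Approximating $\mathcal{A}$ in $L^1(Q)$ by continuous functions, we deduce that $\ddot X^J\to\mathcal{A}(X,t)$ in $L^1(Q)$.

Along a subsequence, for almost every $x$, we therefore have $X^J(\cdot,x)\to X(\cdot,x)$ uniformly and $\ddot X^J(\cdot,x)\to\mathcal{A}(X(\cdot,x),\cdot)$ in $L^1(t_0,T)$. Lifting the paths to $\R$ and passing to the limit in the sense of distributions proves the theorem.\qed

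\section{\large\color{blue}Summary and concluding remarks}

The value $s=\frac12$ separates the exponents for which every Leray-Hopf solution has a Lagrangian description from those for which some solution does not. We close with four remarks.
\begin{enumerate}
\item The origin of the threshold is visible in \eqref{strain}. The data and the force contribute to the strain of the $j$-th octave with weight $2^{(1-2s)j}$, and the nonlinearity contributes with weight $2^{(2-4s)j}$. Both weights stop growing at $s=\frac12$. The constant in Theorem \ref{thm3}(d) does not depend on $T$. For $s>\frac12$, an unforced Leray-Hopf solution therefore stretches the fluid by only a finite mean logarithmic amount over its whole lifetime.

\item Theorem \ref{thm2} also bears on the value $s=\frac13$, below which convex integration produces rough Leray-Hopf solutions \cite{CDD,DeR}. Suppose that $\bff=0$ and $\|\bu_j\|_{L^2_{t,x}}\le C2^{-hj}$ for some $s\le h<1$. Then \eqref{dj} and \eqref{block} give $\|\bu_j\|_{L^1_{t,x}}\le C2^{-(2h+2s-1)j}$ at positive times. For $s>\frac13$ this exponent exceeds $h$. Roughness of order $h$ in $L^2$ must then be intermittent. This complements the evidence in \cite{BG} that $\frac13$ is the limit of such constructions, and it requires no bound in $L^\infty$.

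\item By Bernstein's inequality, \eqref{besov} contains the bound $\bu\in L^1_tH^{4s-5/2}_x$. This has the scaling of the hierarchy in \cite{BG}, and it gives more derivatives than the energy only when $s>\frac56$. Below that value the gain is still present in $L^1$, but it is lost in passing to $L^2$.

\item Two questions are not settled here. The example in Theorem \ref{thm1} uses a force, and we do not know whether the flow can fail for $s<\frac12$ when $\bff$ is zero or smooth. Also, the uniqueness in Theorem \ref{thm3} is among families of paths with bounded compression, as in \cite{DL,Amb}. We do not claim that \eqref{ode} has only one solution for almost every starting point, which is the stronger property studied for $s=1$ in \cite{RS,Gal}.
\end{enumerate}

\appendix

\section{\large\color{blue}Appendix\,: Dyadic blocks, the fractional Laplacian and superposition}\label{appA}

If $m\in C_c^\infty(\R)$, the multiplier $m(2^{-j}k)$ is convolution with $K_j$, where $K$ is the Schwartz function with Fourier transform $m$. It is thus bounded on every $L^p$, uniformly in $j$. In particular $\|A^s\bu_j\|_1\le C2^{2sj}\|\bu_j\|_1$. Now let $K$ have symbol $\chi(\xi/2)$, so that $\bu_j=K_j*\bu_j$. Then
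\begin{equation}\label{bern}
\sup_{|z|\le2^{-j}}|\nabla^n\bu_j(x+z)|\le2^{nj}(\Phi_j*|\bu_j|)(x)\,,\qquad\Phi(y)=\sup_{|z|\le1}|\nabla^nK(y+z)|\,,
\end{equation}
and $\Phi$ is integrable.

\begin{lemma}\label{twopoint}
Let $g_j(x)=2^j|\bu_j(x)|+\sup_{|z|\le2^{-j}}|\nabla\bu_j(x+z)|$. Then $\|g_j\|_1\le C2^j\|\bu_j\|_1$, and
\[
|\bu_j(x)-\bu_j(y)|\le\dist(x,y)\big(g_j(x)+g_j(y)\big)\qquad\text{for all }x,y\,.
\]
\end{lemma}
\begin{proof}
The norm bound follows from \eqref{bern}. For the second inequality, use the first term of $g_j$ if $\dist(x,y)\geq2^{-j}$, and the mean value theorem otherwise.
\end{proof}

For $0<s<1$ there is $c_s>0$ such that, for smooth periodic $\bg$,
\begin{equation}\label{levy}
A^s\bg(x)=c_s\int_{\R}\frac{2\bg(x)-\bg(x+y)-\bg(x-y)}{|y|^{3+2s}}\,dy\,.
\end{equation}
This is checked on the exponentials $e^{ik\cdot x}$ by rotating and rescaling $y$.

\medskip\noindent
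\textbf{The superposition principle} \cite[Theorem 8.2.1]{AGS}\textbf{.} \emph{Let $(\mu_t)_{t\in[0,T]}$ be a narrowly continuous family of probability measures on $\mathbb{R}^d$ which solves $\partial_t\mu_t+\dv(\bb\mu_t)=0$, where $\bb$ is Borel and $\int_0^T\!\int|\bb|^2d\mu_t\,dt<\infty$. Then there is a probability measure on $C([0,T];\mathbb{R}^d)$, concentrated on absolutely continuous integral curves of $\bb$, under which $\gamma(t)$ has law $\mu_t$ for every $t$.}

\medskip\noindent
To use this on $\T$, embed the torus isometrically in $\mathbb{R}^6$ and push forward the measures and the field. Almost every curve lies on the torus at all rational times, and hence at all times.

\section{\large\color{blue}Appendix\,: The derivative estimates on the whole space}\label{appB}

Let $\bu$ be an unforced energy-class solution on $\R$. The only new point is that $\bu_j$ need not be integrable. Lemma \ref{comm} and the bound $\sum_jd_j\le C\D$ hold with Fourier integrals in place of sums. Since $0\le\beta_\epsilon(z)\le|z|^2/2\epsilon$ and $\bu_j$ lies in every $H^m$, the function $\beta_\epsilon(\bu_j)$ belongs to $W^{2,1}(\R)$. The proofs of Lemma \ref{damp} (with $\beta=\beta_\epsilon$) and of \eqref{ladder} therefore apply unchanged.

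Instead of letting $\epsilon\to0$, we take $\epsilon=2^{-4j}$. This gives
\[
\lambda_j\int_{t_0}^T\!\!\int_{\R}\beta_\epsilon(\bu_j)\,dxdt\le2^{4j}e^{-\lambda_jt_0}\|\bu_0\|_2^2+C2^{(1-2s)j}d_j\,.
\]
By \eqref{bern} and the inequality $|z|\le\beta_\epsilon(z)+\epsilon$, for every ball $B$,
\[
\|\nabla^n\bu_j\|_{L^1(B)}\le C2^{nj}\Big(\int_{\R}\beta_\epsilon(\bu_j)\,dx+2^{-4j}|B|\Big)\,.
\]
Since $4s-1<4$, the series $\sum_{j\geq0}2^{(4s-1-n)j}|\nabla^n\bu_j|$ is integrable on $B\times(t_0,T)$. The remaining part $S_{-1}\bu$ is bounded together with all its spatial derivatives. The pointwise argument in the proof of Corollary \ref{cor1} now applies on $B\times(t_0,T)$ and gives $\nabla^n\bu\in L^p$ there.\qed

\end{document}
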